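\documentclass[pra,preprint,nofootinbib,eqsecnum,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{The Distance from Approximate to Exact Decoherence\\ in Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gell-Mann and Hartle showed that histories which decohere exactly in a pure state possess generalized records and can be refined to a full set. We extend that result to approximate decoherence. Let $\eps$ be the largest interference between two exclusive coarse-grained histories in a set defined by projections at $n\ge2$ times. We show that records exist with error at most $32\sqrt\eps$. We then show that the projections can be rotated, by at most $30\,\eps^{1/(2n)}$ in operator norm, so that the histories decohere strongly and exactly. The constants are independent of $n$, of the number of histories, and of the dimension of Hilbert space, and both bounds are optimal up to numerical factors. This determines, for pure states, the precise extent to which a conjecture of Dowker and Kent holds uniformly. Finally we show that no such bound holds for impure states, and we give a stronger condition that yields a linear bound for every density matrix and every $n$.
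\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This paper takes up a question left aside in Gell-Mann and Hartle's {\it Alternative Decohering Histories in Quantum Mechanics} \cite{GH}. Those authors found that, in a pure state, exact medium decoherence implies the existence of generalized records, a property they named strong decoherence. On that result they built the notion of a full set of histories. The histories of a quasiclassical realm, however, are expected to decohere only approximately. Our aim is to find how much of the construction survives.

We use the framework of Ref.~\cite{GH}, with a fixed background spacetime, a Hilbert space $\cH$ of any dimension, and a density matrix $\rho$. At each of the times $t_1<\dots<t_n$ there is a finite, exhaustive set of exclusive Heisenberg projections $P^k_a$. A history is a sequence $\alpha=(\alpha_1,\dots,\alpha_n)$, and $\Omega$ is the set of all histories. A coarse-grained history is a class $A\subseteq\Omega$. We write
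\be
C_\alpha=P^n_{\alpha_n}\cdots P^1_{\alpha_1},\qquad
C_A=\sum_{\alpha\in A}C_\alpha,\qquad
D(A',A)=\Tr(C_{A'}\rho\, C_A^\dagger).
\ee
Every quantity labeled by histories is extended to classes by summation in the same way. In particular $p_\alpha=D(\alpha,\alpha)$ and $p(A)=\sum_{\alpha\in A}p_\alpha$. Since $\sum_\alpha C_\alpha^\dagger C_\alpha=1$, we have $p(\Omega)=1$ whether or not the set decoheres.

{\it Medium decoherence} means that $D(\alpha',\alpha)=0$ for $\alpha'\ne\alpha$. {\it Strong decoherence} means that
\be
\label{strong}
C_\alpha\rho=R_\alpha\rho
\ee
for some exhaustive set of exclusive projections $R_\alpha$, the generalized records. For pure $\rho$ the two are equivalent \cite{GH}, and we call either one exact decoherence. We measure the departure from medium decoherence by the {\it interference} of the set,
\be
\label{eps}
\eps=\max_{A\cap A'=\emptyset}|D(A',A)| .
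\ee
This is the analog, for medium decoherence, of McElwaine's maximum violation of the probability sum rules \cite{McE}. The {\it distance} between two sets with the same labels, defined by projections $P^k_a$ and $Q^k_a$, is
\be
\label{dist}
\Delta=\max_{k,a}\|P^k_a-Q^k_a\| .
\ee

Dowker and Kent \cite{DK} conjectured, on the basis of a counting argument, that a generic approximately decoherent set has an exactly decoherent set nearby. As McElwaine \cite{McE} formulates it, the projections and the relative probabilities should change only to the order of the violation of decoherence. In a fixed finite dimension, with fixed $n$, compactness shows that the distance tends to zero with $\eps$, but it gives no rate and no control as the system grows. McElwaine showed that small overlaps between pairs of normalized branches, the criterion of Dowker and Halliwell \cite{DH}, allow far more histories than exact decoherence does. Craig \cite{Craig} observed that nearly orthogonal histories, if not too numerous, can be orthogonalized as vectors, and left open whether the results are physical histories. Halliwell \cite{Hal} obtained exact decoherence for positions and momenta by passing to commuting operators. Fr\"ohlich and Schubnel \cite{FS} proved a perturbation lemma that assumes small commutators in operator norm and has constants growing exponentially with $n$. As for records, Strasberg, Schindler, Wang, and Winter \cite{SSWW} have recently shown, asymptotically for a class of random histories, that small pairwise overlaps can leave many more histories than reliable records.

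We shall prove the following statements. In the first three, $\rho=|\Psi\rangle\langle\Psi|$ is pure and $n\ge2$.
\begin{enumerate}
\item {\it Records.} There is an exhaustive set of exclusive projections $R_\alpha$ on $\cH$ such that
\be
\label{res1}
\|C_A\Psi-R_A\Psi\|\le32\sqrt\eps\qquad\text{for every }A\subseteq\Omega .
\ee

\item {\it Exact decoherence nearby.} Let $0<\delta\le\eta\le1/4$, and suppose that
\be
\label{hyp}
112\,\eps\le\delta^2\eta^{2n-2}.
\ee
Then there are unitary operators $Y_k$ on $\cH$, with $\|Y_k-1\|\le9\eta$, such that the projections $Q^k_a=Y_k^\dagger P^k_aY_k$ define an exactly decoherent set in the same state $\Psi$. Its chains $C'_\alpha$ satisfy $\|C'_A\Psi-C_A\Psi\|\le7\delta$ for every $A$. Its probabilities are exactly the $p_\alpha$ conditioned on a class $G$ with $p(G)\ge1-\delta^2$.

\item {\it The optimal rate.} Let $F_n(\eps)$ be the supremum of the distance to the exactly decoherent sets, taken over all Hilbert spaces, all pure states, and all $n$-time sets with interference at most $\eps$. Then
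\be
\label{res3}
\tfrac13\,\eps^{1/(2n)}\le F_n(\eps)\le30\,\eps^{1/(2n)}\qquad(0<\eps\le1).
\ee

\item {\it Relative interference.} Let $\rho$ and $n$ be arbitrary. If the relative interference $\zeta$ defined in \eqref{zeta} is at most $1/2$, there is a strongly decoherent set with the same probabilities within distance $6\zeta$.
\end{enumerate}
At $\eps=0$ the first statement is the result of Ref.~\cite{GH}. The third shows that a bound of the kind Dowker and Kent proposed holds for every pure state and every set, generic or not, uniformly in the size of the system. It also shows that such a bound can be neither linear in $\eps$ nor independent of the length of the histories.

\section{Approximate Strong Decoherence}
\label{records}

We begin with a pure state and write $\psi_\alpha=C_\alpha\Psi$ for the branches. The condition that $\eps$ be small says little about any one branch, for two improbable branches may be parallel. We first show that the interference can be charged to individual histories, in amounts whose total is of order $\eps$.

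The one substantial outside result we need is Grothendieck's theorem in its factorization form (Ref.~\cite{Pisier}, Sec.~2). Let $E$ be a finite complex matrix, and let $m$ be the maximum of $|\langle s|Et\rangle|$ over vectors $s,t$ whose entries have unit modulus. Then there are probability distributions $\mu,\mu'$ such that, for all $x$ and $y$,
\be
\label{GT}
|\langle y|Ex\rangle|\le K m\Big(\sum_\alpha\mu_\alpha|y_\alpha|^2\Big)^{1/2}
\Big(\sum_\alpha\mu'_\alpha|x_\alpha|^2\Big)^{1/2},
\ee
where $K<1.405$ \cite{Haagerup}. The use of this theorem to extract nearly orthogonal vectors from a larger family goes back to Bourgain and Tzafriri; see Ref.~\cite{BT}. It has also been used to dilate vector measures to orthogonal ones \cite{Rosenberg} and to estimate maxima like \eqref{eps} \cite{AN}.

Take $E_{\alpha\alpha'}=\langle\psi_\alpha|\psi_{\alpha'}\rangle$ for $\alpha\ne\alpha'$, and $E_{\alpha\alpha}=0$. If $Z$ is a uniformly random subset of $\Omega$, two distinct histories satisfy $\alpha\in Z$, $\alpha'\notin Z$ with probability $1/4$. Hence
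\be
\label{decouple}
\langle s|Et\rangle=4\,{\mathbb E}_Z
\Big\langle\sum_{\alpha\in Z}s_\alpha\psi_\alpha\Big|\sum_{\alpha'\notin Z}t_{\alpha'}\psi_{\alpha'}\Big\rangle .
\ee
A number $s_\alpha$ of unit modulus equals $\frac12\int e^{i\phi}d\phi$, taken over the half circle on which ${\rm Re}(s_\alpha e^{-i\phi})>0$. The first sum in \eqref{decouple} therefore has the form $\frac12\int_0^{2\pi}e^{i\phi}\psi_{A(\phi)}d\phi$ with $A(\phi)\subseteq Z$. The second has the same form, with classes disjoint from $Z$. By \eqref{eps} their scalar product is at most $\pi^2\eps$ in modulus, so $m\le4\pi^2\eps$.

Now put $\nu_\alpha=Km(\mu_\alpha+\mu'_\alpha)/2$ and $\|x\|_\nu^2=\sum_\alpha\nu_\alpha|x_\alpha|^2$. From \eqref{GT} we have $|\langle x|Ex\rangle|\le\|x\|_\nu^2$. Since $E$ is Hermitian, applying this to $x+y$ and $x-y$ gives ${\rm Re}\langle y|Ex\rangle\le\frac12(\|x\|_\nu^2+\|y\|_\nu^2)$. Optimizing the relative phase and scale of $x$ and $y$, we obtain
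\be
\label{nu}
|\langle y|Ex\rangle|\le\|y\|_\nu\|x\|_\nu,\qquad \nu(\Omega)\le56\,\eps .
\ee
We call the $\nu_\alpha$ {\it interference weights}.

We next discard histories whose interference weights are too large for their probabilities. For use in Section \ref{nearby} we do this one time at a time, by a stopping rule. A {\it partial history} $\beta=(\beta_1,\dots,\beta_k)$ of length $k$ is identified with the class of histories that begin with it. Thus $\psi_\beta=P^k_{\beta_k}\cdots P^1_{\beta_1}\Psi$, and the partial history of length zero is $\Omega$. Fix thresholds
\be
0<\tau_1\le\tau_2\le\dots\le\tau_n=\tfrac12 .
\ee
A partial history of length $k\ge1$ {\it fails} if $\nu(\beta)\ge\tau_k\,p(\beta)$. It is {\it kept} if none of its initial segments, itself included, fails; $\Omega$ is always kept. Let $G$ be the class of kept histories of length $n$, let $B$ be its complement, and define
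\be
w_\alpha=\nu_\alpha\quad(\alpha\in G),\qquad w_\alpha=\nu_\alpha+p_\alpha\quad(\alpha\in B).
\ee

Suppose that $\beta$ is kept and has length $k<n$. Each history in $\beta\cap B$ has a shortest failing segment $\beta'$, whose length exceeds $k$. These segments partition $\beta\cap B$, and each satisfies $p(\beta')\le\nu(\beta')/\tau_{k+1}$. Summing over them, and using $\tau_{k+1}\le1/2$, gives
\be
\label{stop}
p(\beta\cap B)\le\frac{\nu(\beta)}{\tau_{k+1}},\qquad
w(\beta)\le\frac32\,\frac{\nu(\beta)}{\tau_{k+1}} .
\ee
Because the segments are disjoint, the losses at different times do not accumulate. This is why our constants will not depend on $n$.

We now apply L\"owdin's symmetric orthogonalization \cite{Lowdin} to the kept branches. For $\alpha\in G$ we have $\nu_\alpha<p_\alpha/2$, and so $p_\alpha>0$. Define $X:{\mathbb C}^G\to\cH$ on the standard basis by $X|\alpha\rangle=\psi_\alpha/\sqrt{p_\alpha}$, and write $X^\dagger X=1+S$. If $x_\alpha=\sqrt{p_\alpha}f_\alpha$, then \eqref{nu} bounds $|\langle y|Sx\rangle|^2$ by $\frac12\|y\|^2\sum_G\nu_\alpha|f_\alpha|^2$. Therefore
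\be
\label{S}
\|Sx\|^2\le\frac12\sum_{\alpha\in G}\nu_\alpha|f_\alpha|^2\le\frac14\|x\|^2 .
\ee
So $1+S$ is invertible, and $V=X(1+S)^{-1/2}$ is an isometry. Put
\be
\chi_\alpha=\sqrt{p_\alpha}\,V|\alpha\rangle\quad(\alpha\in G),\qquad\chi_\alpha=0\quad(\alpha\in B).
\ee
The $\chi_\alpha$ are mutually orthogonal, with $\|\chi_A\|^2=p(A\cap G)$. Branches with different final alternatives were orthogonal already, so $S$ is block diagonal in $\alpha_n$. Each $\chi_\alpha$ is thus a combination of branches with the same final alternative, and
\be
\label{last}
P^n_{\alpha_n}\chi_\alpha=\chi_\alpha .
\ee

To compare $\chi_\alpha$ with $\psi_\alpha$, take any coefficients $f_\alpha$. The inequality $|\sqrt{1+s}-1|\le|s|$ gives $\|(X-V)x\|\le\|Sx\|$. By \eqref{S}, the squared norm of $\sum_Gf_\alpha(\psi_\alpha-\chi_\alpha)$ is then at most $\frac12\sum_Gw_\alpha|f_\alpha|^2$. By \eqref{nu}, the squared norm of $\sum_Bf_\alpha\psi_\alpha$ is at most $\sum_Bw_\alpha|f_\alpha|^2$. Combining these with $(a/\sqrt2+b)^2\le\frac32(a^2+b^2)$, we find
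\be
\label{key}
\Big\|\sum_{\alpha\in\Omega}f_\alpha(\psi_\alpha-\chi_\alpha)\Big\|^2\le\frac32\sum_{\alpha\in\Omega}w_\alpha|f_\alpha|^2 .
\ee

Records follow on choosing every $\tau_k$ equal to $1/2$. Then \eqref{nu} and \eqref{stop} give $w(\Omega)\le168\,\eps$, and \eqref{key} gives $\|\psi_A-\chi_A\|^2\le252\,\eps$ for every $A$. Let $R_\alpha$ project onto the span of $\chi_\alpha$, and add the projection onto the rest of $\cH$ to any one of the $R_\alpha$. We have $R_A\chi_\Omega=\chi_A$ and $\psi_\Omega=\Psi$, so
\be
\|R_A\Psi-\psi_A\|\le\|R_A(\psi_\Omega-\chi_\Omega)\|+\|\chi_A-\psi_A\|\le2\sqrt{252\,\eps}\le32\sqrt\eps .
\ee
That proves statement 1.

The same estimates show that the total probability of misreading the record is small:
\be
\sum_\alpha\|(1-R_\alpha)\psi_\alpha\|^2\le\sum_\alpha\|\psi_\alpha-\chi_\alpha\|^2\le252\,\eps .
\ee
They also show that $G$, which has at most $\dim\cH$ members, carries all but $112\,\eps$ of the probability. The excess of histories over records found in Refs.~\cite{McE,SSWW} can therefore carry appreciable probability only when some pair of exclusive coarse-grained histories interferes appreciably. Conversely, if records exist with $\|C_A\Psi-R_A\Psi\|\le r$ for all $A$, the orthogonality of $R_A\Psi$ and $R_{A'}\Psi$ for disjoint classes gives $\eps\le2r+r^2$. Small interference and accurate records are thus equivalent, however many histories there are.

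\section{Nearby Sets of Exactly Decohering Histories}
\label{nearby}

The vectors $\chi_\alpha$ are orthogonal, but we have not yet shown that they come from a chain of projections close to the original one. Closeness in operator norm requires that the projections act almost correctly on every kept branch, however improbable, and on every superposition of such branches.

We need a variant of the standard construction of a unitary operator connecting two nearby subspaces \cite{Kato}. {\it Let $W=\bigoplus_aW_a$ be a finite orthogonal sum of closed subspaces of $\cH$. Let $T:W\to\cH$ be linear, with $\|T\xi-\xi\|\le\gamma\|\xi\|$ for some $\gamma<1/\sqrt2$, and let the images $TW_a$ be mutually orthogonal. Then there is a unitary operator $U$ on $\cH$ such that}
\be
\label{rot}
U|_W=T(T^\dagger T)^{-1/2},\qquad UW_a=TW_a,\qquad\|U-1\|\le2\sqrt2\,\gamma .
\ee

To see this, let $\Pi$ and $\Pi'$ project onto the closed subspaces $W$ and $TW$. The sine of the angle between the rays of $\xi$ and $T\xi$ is at most $\gamma$. Hence $\|(1-\Pi)T\xi\|\le\gamma\|T\xi\|$, and so $\|\Pi'(1-\Pi)\|=\|(1-\Pi)\Pi'\|\le\gamma$. The operator
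\be
M=T\Pi+(1-\Pi')(1-\Pi)=1+(T-1)\Pi-\Pi'(1-\Pi)
\ee
therefore satisfies $\|M-1\|\le\sqrt2\gamma<1$. It is invertible, and $U=M(M^\dagger M)^{-1/2}$ is unitary. The spectrum of $(M^\dagger M)^{1/2}$ lies within $\sqrt2\gamma$ of $1$, so $\|U-M\|\le\sqrt2\gamma$, which gives the bound in \eqref{rot}. The two terms in the first expression for $M$ have orthogonal ranges. Consequently $M^\dagger M$ preserves $W$ and acts there as $T^\dagger T$. That operator preserves each $W_a$, because the images $TW_a$ are orthogonal. The other two assertions follow.

Now assume \eqref{hyp}, and carry out the construction of Section \ref{records} with
\be
\tau_k=\tfrac12\,\eta^{2(n-k)} .
\ee
Put $\eta_0=\delta$, and $\eta_k=\eta$ for $1\le k<n$. Every kept partial history of length $k<n$ satisfies
\be
\label{ratio}
\nu(\beta)/\tau_{k+1}\le\eta_k^2\,p(\beta).
\ee
For $k\ge1$ this holds because $\nu(\beta)<\tau_kp(\beta)$, and for $k=0$ it follows from \eqref{hyp} and \eqref{nu}. By \eqref{stop},
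\be
\label{mass}
\|\chi_\beta\|^2=p(\beta\cap G)\ge(1-\eta_k^2)\,p(\beta)>0 .
\ee
In particular $p(G)\ge1-\delta^2$. If $\beta$ is not kept, then $\chi_\beta=0$.

Fix $k<n$. Apply \eqref{key} with $f$ equal to a constant $c_\beta$ on each kept $\beta$ of length $k$, and zero elsewhere. Using \eqref{stop}, \eqref{ratio}, \eqref{mass}, and the orthogonality of the $\chi_\beta$, we get
\be
\label{level}
\Big\|\sum_\beta c_\beta(\psi_\beta-\chi_\beta)\Big\|^2
\le\frac94\,\eta_k^2\sum_\beta|c_\beta|^2p(\beta)
\le\frac{9\eta_k^2}{4(1-\eta_k^2)}\Big\|\sum_\beta c_\beta\chi_\beta\Big\|^2 .
\ee
Define $T_k\chi_\beta=\psi_\beta$ on the span of these $\chi_\beta$. Since $\eta_k\le1/4$, \eqref{level} says that $\|T_k\xi-\xi\|\le1.55\,\eta_k\|\xi\|$.

For $1\le k\le n$ let $W^k_a$ be the span of the $\chi_\beta$ of length $k$ with $\beta_k=a$. These spaces are orthogonal for different $a$. When $k<n$, the map $T_k$ takes $W^k_a$ into the range of $P^k_a$, so the images are orthogonal too. Thus \eqref{rot} supplies a unitary operator $U_k$ with
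\be
\label{Uk}
U_kW^k_a\subseteq P^k_a\cH,\qquad\|U_k-1\|\le4.4\,\eta .
\ee
By \eqref{last}, the same holds for $k=n$ with $U_n=1$. For $k=0$ we apply \eqref{rot} to the single ray of $\chi_\Omega$, and obtain a unitary operator $U_0$ with
\be
U_0\chi_\Omega=\sqrt{p(G)}\,\Psi,\qquad\|U_0-1\|\le4.4\,\delta .
\ee

By \eqref{Uk}, the projection $U_k^\dagger P^k_aU_k$ is the identity on $W^k_a$ and annihilates $W^k_{a'}$ for $a'\ne a$. A partial history $\beta$ of length $k-1$ has $\chi_\beta=\sum_a\chi_{(\beta,a)}$. Therefore
\be
\label{step}
U_k^\dagger P^k_aU_k\,\chi_\beta=\chi_{(\beta,a)} .
\ee
Set $Y_k=U_kU_0^\dagger$, so that $\|Y_k-1\|\le9\eta$, and let $Q^k_a=Y_k^\dagger P^k_aY_k$. Iterating \eqref{step} from $\chi_\Omega$ gives
\be
\label{new}
C'_\alpha\Psi\equiv Q^n_{\alpha_n}\cdots Q^1_{\alpha_1}\Psi=\frac{U_0\chi_\alpha}{\sqrt{p(G)}} .
\ee
These branches are exactly orthogonal. Their probabilities are $p_\alpha/p(G)$ on $G$ and zero on $B$. Finally, \eqref{key}, \eqref{stop}, and \eqref{ratio} give $\|\chi_A-\psi_A\|\le\frac32\delta$. Since $\|\chi_A\|\le\sqrt{p(G)}$,
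\be
\|C'_A\Psi-C_A\Psi\|\le\|U_0-1\|+\big(1-\sqrt{p(G)}\big)+\tfrac32\delta\le7\delta .
\ee
That proves statement 2.

The distance \eqref{dist} is at most $9\eta$, because $\|Y^\dagger PY-P\|=\|[P-\frac12,Y-1]\|\le\|Y-1\|$. Choose $\delta=\eta=(112\,\eps)^{1/(2n)}$. If this is at most $1/4$, then
\be
\Delta\le9\cdot112^{1/4}\,\eps^{1/(2n)}\le30\,\eps^{1/(2n)} .
\ee
Otherwise $30\,\eps^{1/(2n)}>2$, and any exactly decoherent set will do; one is obtained by rotating each set of projections until $\Psi$ lies in the range of one member. This proves the upper bound in \eqref{res3}.

The new set obeys \eqref{strong}, so the construction of Ref.~\cite{GH} refines it to a {\it full} set, one whose non-vanishing branches form a basis. (We take $\cH$ separable here.) Explicitly, assign the part of $\cH$ orthogonal to all the branches \eqref{new} to the record of some history in $G$. In the range of each nonzero record choose an orthonormal basis with no member orthogonal to the branch, and adjoin the projections onto these basis vectors at a later time. Every set with interference $\eps$ thus lies within $30\,\eps^{1/(2n)}$ of a coarse graining of a full set.

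\section{Sets of Histories Far from Exact Decoherence}
\label{far}

The exponent $1/(2n)$ arose from our choice of thresholds, but it cannot be improved. The reason is that interference may be confined to branches which become improbable gradually, so that no small change at any one time can remove them.

Choose numbers $\theta_1,\dots,\theta_n$ in $(0,1/\sqrt2\,]$, and an orthonormal basis $e_+,e_-,u_1,u_2,g_1,\dots,g_{n-1}$ of a space of dimension $n+3$. Define unit vectors
\begin{align}
x_1&=\theta_n(e_++e_-)+\sqrt{1-2\theta_n^2}\;u_1,\nonumber\\
x_2&=\theta_n(e_+-e_-)+\sqrt{1-2\theta_n^2}\;u_2,\nonumber\\
v_{n-2}&=\theta_{n-1}(x_1+x_2)+\sqrt{1-2\theta_{n-1}^2}\;g_{n-1},\nonumber\\
v_{k-1}&=\theta_kv_k+\sqrt{1-\theta_k^2}\;g_k\qquad(k=n-2,\dots,1).
\end{align}
Note that $x_1\perp x_2$, and let $\Psi=v_0$. At time $t_k$ with $k\le n-2$ we project onto $v_k$, at $t_{n-1}$ onto $x_1$ and onto $x_2$, and at $t_n$ onto $e_+$ and onto $e_-$. At each time we add the complementary projection to make the set exhaustive.

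A branch that first takes the complementary alternative at $t_k$, with $k<n$, is proportional to $g_k$. It takes the complementary alternative at every later time. A branch that first does so at $t_n$ is proportional to $u_1$ or $u_2$. Each of these is orthogonal to all the other branches. Four branches remain. With $\Theta=\theta_1\cdots\theta_n$, those through $x_1$ are $\Theta e_+$ and $\Theta e_-$, and those through $x_2$ are $\Theta e_+$ and $-\Theta e_-$. The only nonzero overlaps are $\Theta^2$ for one pair and $-\Theta^2$ for the other, so
\be
\eps=(\theta_1\theta_2\cdots\theta_n)^2 .
\ee

Let projections $Q^k_a$ define an exactly decoherent set at distance $\Delta<\frac12\min_{k\ge2}\theta_k$. Since $\Delta<1$, the one-dimensional projections remain one-dimensional. Along the two histories that pass through the $v_k$, then $x_1$ or $x_2$, and then $e_+$, successive projections obey
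\be
\|Q^k_{\alpha_k}Q^{k-1}_{\alpha_{k-1}}\|\ge\|P^k_{\alpha_k}P^{k-1}_{\alpha_{k-1}}\|-2\Delta=\theta_k-2\Delta>0 .
\ee
The two new branches end in the same one-dimensional subspace, so they are orthogonal only if one vanishes. The norm of each is $\|Q^1_{\alpha_1}\Psi\|$ times the product of the positive numbers just estimated. For one of the two histories, therefore,
\be
\label{kill}
Q^1_{\alpha_1}\Psi=0,\qquad\text{whereas}\qquad\|P^1_{\alpha_1}\Psi\|=\theta_1 .
\ee

If all the $\theta_k$ equal $\theta$, then \eqref{kill} would give $\Delta\ge\theta$, contrary to assumption. So this set has interference $\theta^{2n}$, and every exactly decoherent set is at distance at least $\theta/2$. For a prescribed bound $\eps\le1$, take $\theta=\eps^{1/(2n)}/\sqrt2$. That gives the lower bound in \eqref{res3} and completes the proof of statement 3. Both the interference and the distance to the exactly decoherent sets are continuous in the projections. Hence the same behavior occurs on an open neighborhood of each example, and a restriction to generic sets cannot improve the uniform exponent.

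The choice $\theta=1/\sqrt2$ gives sets with $\eps=2^{-n}$ that stay at distance at least $1/(2\sqrt2)$ from exact decoherence. They have exponentially accurate records, by \eqref{res1}, although no exactly decoherent set is near them.

The same examples show that our other two estimates are optimal. For statement 2, let $\delta\le\eta\le1/27$, and take $\theta_1=8\delta$ and $\theta_k=19\eta$ for $k\ge2$. The interference is $(8\delta)^2(19\eta)^{2n-2}$. Any exactly decoherent set with $\Delta\le9\eta$ obeys \eqref{kill}, and so moves some $C_A\Psi$ by $8\delta$. The hypothesis \eqref{hyp} can therefore be weakened only by rescaling $\delta$ and $\eta$ by bounded factors. For statement 1, let $\alpha,\alpha'$ be the two histories with branch $\Theta e_+$. Any exclusive records satisfy $(1-R_\alpha)+(1-R_{\alpha'})\ge1$, and hence
\be
\eps\le\|(1-R_\alpha)\psi_\alpha\|^2+\|(1-R_{\alpha'})\psi_{\alpha'}\|^2
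\le\|\psi_\alpha-R_\alpha\Psi\|^2+\|\psi_{\alpha'}-R_{\alpha'}\Psi\|^2 .
\ee
The error in \eqref{res1} is thus at least $\sqrt{\eps/2}$ in these examples.

\section{Towards Long Histories and Impure States}
\label{towards}

For impure states there is no analog of \eqref{res3}, even if we ask only for medium decoherence. Let $\rho=1/d$ in dimension $d\ge3$. Take orthonormal vectors $|0\rangle,|1\rangle$, and let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. Project onto $|0\rangle$ and $|1\rangle$ at $t_1$ and $t_3$, and onto $|\pm\rangle$ at $t_2$, adding the complement each time. Only the four pairs $(a,+,c)$, $(a,-,c)$ with $a,c\in\{0,1\}$ interfere, each by $1/(4d)$ in modulus, so $\eps\le1/d$. In any set at distance $\Delta<1/(2\sqrt2)$, the decoherence functional for such a pair is $1/d$ times a product of four overlaps, each of modulus at least $1/\sqrt2-2\Delta$. It cannot vanish, however large $d$ may be.

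Here, as in Section \ref{far}, the obstruction is interference that is small absolutely but large relative to the branches involved. We now exclude it directly. Let $\cK$ be the support of an arbitrary $\rho$, and let $L_\alpha$ be the closure of $C_\alpha\cK$. The {\it relative interference} $\zeta$ is the least number such that
\be
\label{zeta}
\bigg|\,\Big\|\sum_\alpha\xi_\alpha\Big\|^2-\sum_\alpha\|\xi_\alpha\|^2\bigg|\le\zeta\sum_\alpha\|\xi_\alpha\|^2
\qquad\text{for all }\xi_\alpha\in L_\alpha .
\ee
It vanishes exactly when the set decoheres strongly. Indeed, \eqref{strong} puts $L_\alpha$ in the range of $R_\alpha$. Conversely, if the $L_\alpha$ are orthogonal, the projections onto them, completed to an exhaustive set, obey $R_\alpha v=R_\alpha\sum_{\alpha'}C_{\alpha'}v=C_\alpha v$ for $v\in\cK$. For a pure state, $\zeta$ is the operator norm of the off-diagonal part of the matrix $D(\alpha',\alpha)/\sqrt{p_{\alpha'}p_\alpha}$ on the non-null histories. The criterion of Ref.~\cite{DH} concerns the individual entries of that matrix.

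Suppose that $\zeta\le1/2$. No histories need be discarded. Let $X$ map the external direct sum $\bigoplus_\alpha L_\alpha$ into $\cH$ by adding the components, and let $j_\alpha$ be the inclusion of $L_\alpha$ as a summand. Then \eqref{zeta} says that $\|X^\dagger X-1\|\le\zeta$. So $V=X(X^\dagger X)^{-1/2}$ is an isometry, and $\|X-V\|\le\zeta$. For $v\in\cK$ put
\be
\chi_\alpha(v)=Vj_\alpha C_\alpha v .
\ee
The maps $\chi_\alpha$ have orthogonal ranges, and $\|\chi_\alpha(v)\|=\|C_\alpha v\|$. In particular $\chi_\Omega$ is an isometry. On the range of $V$, the map $T=XV^\dagger$ satisfies $\|T\xi-\xi\|\le\zeta\|\xi\|$, and $T\chi_\beta(v)=C_\beta v$ for every partial history $\beta$.

Let $W^k_a$ be the closed span of the vectors $\chi_\beta(v)$ with $v\in\cK$, $\beta$ of length $k$, and $\beta_k=a$. These spaces are orthogonal for different $a$, and $T$ takes $W^k_a$ into the range of $P^k_a$. So \eqref{rot} gives unitary operators $U_1,\dots,U_n$, each within $2\sqrt2\,\zeta$ of the identity, for which \eqref{step} holds. On the range of $\chi_\Omega$ the map $T$ is isometric, so \eqref{rot} also gives a $U_0$, equally close to the identity, with $U_0\chi_\Omega(v)=v$. With $Y_k=U_kU_0^\dagger$ and $Q^k_a=Y_k^\dagger P^k_aY_k$ as before, we obtain
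\be
C'_\alpha v=U_0\chi_\alpha(v)\quad(v\in\cK),\qquad\Delta\le4\sqrt2\,\zeta\le6\zeta .
\ee
The spaces $C'_\alpha\cK$ are orthogonal, so the new set decoheres strongly. Its probabilities are the old ones, since $\|C'_\alpha v\|=\|C_\alpha v\|$ on $\cK$. That proves statement 4. Under the condition \eqref{zeta}, the linear bound proposed in Refs.~\cite{DK,McE} holds for histories of any length.

For a quasiclassical realm in a pure state, then, small interference guarantees accurate records no matter how long the histories run. By \eqref{res3}, it guarantees a nearby exactly decoherent set precisely when $n$ is small compared with $\log(1/\eps)$. For longer histories some further information, such as a bound on $\zeta$, is necessary. We have not treated branch-dependent projections, or the hypothesis of approximate weak decoherence alone. Nor does our construction use the Hamiltonian: the rotated projections are close to the original ones in norm, but they depend on the state and need not have any simple expression in terms of local fields. Whether they can be chosen to have one remains open.

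\begin{thebibliography}{99}

\bibitem{GH} M.~Gell-Mann and J.~B.~Hartle, Alternative Decohering Histories in Quantum Mechanics, in {\sl Proceedings of the 25th International Conference on High Energy Physics}, ed.~by K.~K.~Phua and Y.~Yamaguchi, World Scientific, Singapore (1990); arXiv:1905.05859.

\bibitem{McE} J.~N.~McElwaine, Approximate and Exact Consistency of Histories, {\sl Phys. Rev. A} {\bf 53}, 2021 (1996); quant-ph/9506034.

\bibitem{DK} F.~Dowker and A.~Kent, On the Consistent Histories Approach to Quantum Mechanics, {\sl J. Stat. Phys.} {\bf 82}, 1575 (1996), Sec.~4; gr-qc/9412067.

\bibitem{DH} H.~F.~Dowker and J.~J.~Halliwell, {\sl Phys. Rev. D} {\bf 46}, 1580 (1992).

\bibitem{Craig} D.~Craig, The Geometry of Consistency: Decohering Histories in Generalized Quantum Theory, quant-ph/9704031.

\bibitem{Hal} J.~J.~Halliwell, Approximate Decoherence of Histories and 't Hooft's Deterministic Quantum Theory, quant-ph/0011103; Commuting Position and Momentum Operators, Exact Decoherence and Emergent Classicality, quant-ph/0507136.

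\bibitem{FS} J.~Fr\"ohlich and B.~Schubnel, Do We Understand Quantum Mechanics -- Finally?, arXiv:1203.3678, Sec.~4.5.

\bibitem{SSWW} P.~Strasberg, J.~Schindler, J.~Wang, and A.~Winter, Approximate Decoherence, Recoherence and Records in Isolated Quantum Systems, arXiv:2601.19703.

\bibitem{Pisier} G.~Pisier, Grothendieck's Theorem, Past and Present, {\sl Bull. Amer. Math. Soc.} {\bf 49}, 237 (2012).

\bibitem{Haagerup} U.~Haagerup, A New Upper Bound for the Complex Grothendieck Constant, {\sl Israel J. Math.} {\bf 60}, 199 (1987).

\bibitem{BT} J.~Bourgain and L.~Tzafriri, On a Problem of Kadison and Singer, {\sl J. Reine Angew. Math.} {\bf 420}, 1 (1991); J.~A.~Tropp, Column Subset Selection, Matrix Factorization, and Eigenvalue Optimization, in {\sl Proceedings of the 20th ACM-SIAM Symposium on Discrete Algorithms} (2009).

\bibitem{Rosenberg} M.~Rosenberg, Quasi-Isometric Dilations of Operator-Valued Measures and Grothendieck's Inequality, {\sl Pacific J. Math.} {\bf 103}, 135 (1982), and the work of H.~Niemi cited there.

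\bibitem{AN} N.~Alon and A.~Naor, Approximating the Cut-Norm via Grothendieck's Inequality, {\sl SIAM J. Comput.} {\bf 35}, 787 (2006).

\bibitem{Lowdin} P.-O.~L\"owdin, {\sl J. Chem. Phys.} {\bf 18}, 365 (1950).

\bibitem{Kato} T.~Kato, {\sl Perturbation Theory for Linear Operators}, Springer, Berlin (1966), Chap.~I.

\end{thebibliography}

\end{document}
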